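\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{%
\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule}
\textsc{#1} problem\\[2pt]
\textbf{Input:} #2\\
\textbf{Question:} #3
\end{minipage}}\medskip}

\title{A short proof of the hardness of Multipacking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices of an undirected graph is a \emph{multipacking} if, for each $r\ge1$, no ball of radius $r$ holds more than $r$ of them. Das, Islam and Lokshtanov proved that deciding whether a multipacking of size $k$ exists is \textsc{NP}-complete, and \textsc{W[2]}-hard with parameter $k$. Five further reductions, each verified separately, gave hardness on subclasses.

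We keep their pendant-path gadget and derive the theorem from one distance inequality and a direct count. The same count, unchanged, covers chordal $\cap$ $\frac12$-hyperbolic, bipartite, claw-free, regular and CONV graphs. The only result we import is the hardness of \textsc{Dominating Set}. On regular and CONV graphs we obtain \textsc{W[2]}-hardness, where the earlier reductions gave only \textsc{NP}-completeness.
\end{abstract}

\section{Introduction}

\subsection{Multipacking on graphs}

Write $N_r[x]$ for the set of vertices at distance at most $r$ from a vertex $x$. A vertex set $M$ is a \emph{multipacking} if $|N_r[x]\cap M|\le r$ for all vertices $x$ and all integers $r\ge1$.

\problembox{Multipacking}{An undirected graph and a positive integer $k$.}{Does the graph have a multipacking with at least $k$ vertices?}

The notion goes back to Teshima~\cite{Tes} and to Brewster, Mynhardt and Teshima~\cite{BMT}, who obtained it as the dual of broadcast domination. In 2006, Heggernes and Lokshtanov~\cite{HL} had solved broadcast domination in polynomial time. For \textsc{Multipacking}, there is a polynomial-time algorithm on strongly chordal graphs~\cite{BMY} and a $(2+o(1))$-approximation in general~\cite{BBF}. In 2021, Foucaud, Gras, Perez and Sikora~\cite{FGPS} proved the directed version \textsc{NP}-complete. The undirected case was settled by Das, Islam and Lokshtanov~\cite{DIL}; their proof also forms Chapter~2 of Islam's thesis~\cite{Isl}. We know of no other proof.

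\subsection{Contributions and overview}

We give a shorter proof of the main theorem of~\cite{DIL,Isl}, including its consequence under the Exponential Time Hypothesis (ETH).

\begin{theorem}[\cite{DIL,Isl}]\label{thm:main}
\textsc{Multipacking} is \textsc{NP}-complete, and it is \textsc{W[2]}-hard when the parameter is the solution size $k$. Under ETH, it has no $f(k)N^{o(k)}$-time algorithm on $N$-vertex graphs, for any computable $f$.
\end{theorem}

The original proof reduces from \textsc{Hitting Set}. Its graph has a path for each element and a clique with a vertex for each set. To verify a multipacking, it supposes that some ball is overfull and rules out the possible centers type by type. This analysis is then redone for each of five subclasses.

Our proof uses paths only, with no set vertices and no clique. Every vertex $x$ lies on the path of some vertex $v$ of the input graph, and a neighbor of $v$ in the solution directly supplies a point far from $x$. All centers are therefore treated alike. For the same reason, the argument does not have to be redone when the graph is modified, and we obtain the following.

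\begin{theorem}\label{thm:classes}
All conclusions of Theorem~\ref{thm:main} hold on the connected graphs of each of these classes: chordal $\cap$ $\frac12$-hyperbolic, bipartite, claw-free, regular, and CONV.
\end{theorem}

In~\cite{DIL,Isl}, \textsc{NP}-completeness is proved for all five classes and \textsc{W[2]}-hardness for the first three. Those proofs rely on four outside ingredients, none of which is needed here:
\begin{itemize}[itemsep=0pt]
\item the forbidden isometric subgraphs for $\frac12$-hyperbolic chordal graphs~\cite{BKM};
\item the theorem that complements of planar graphs are CONV graphs~\cite{KK};
\item the Erd\H{o}s--Gallai and Havel--Hakimi criteria for degree sequences;
\item the hardness of total domination on planar graphs and on cubic graphs.
\end{itemize}

The gadgets are largely those of~\cite{DIL,Isl}. In particular, the idea of complementing the input and attaching paths of length $k-2$ is theirs. The graph in Section~\ref{sec:main} is the one they build from planar inputs to prove \textsc{NP}-completeness on CONV graphs. Our contribution is to base the whole theorem on this graph and to replace six correctness proofs by one short one. The original proof of Theorem~\ref{thm:main} was already brief, so most of the space saved is in Theorem~\ref{thm:classes}.

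Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:main} and~\ref{sec:classes} prove Theorems~\ref{thm:main} and~\ref{thm:classes}, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, $G^c$ is the complement of $G$, and $d(\cdot,\cdot)$ is the distance, which is infinite between different components. Throughout, the condition $uv\notin E$ includes the case $u=v$.

A connected graph is \emph{$\frac12$-hyperbolic} if, for all vertices $w,x,y,z$, the two largest of the sums
\[
d(w,x)+d(y,z),\qquad d(w,y)+d(x,z),\qquad d(w,z)+d(x,y)
\]
differ by at most $1$. A graph is \emph{chordal} if it has no induced cycle of length at least $4$, and \emph{claw-free} if it has no induced $K_{1,3}$. A \emph{CONV graph} is an intersection graph of convex sets in the plane.

A set $D$ is a \emph{total dominating set} if every vertex, in $D$ or not, has a neighbor in $D$.

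\problembox{Total Dominating Set}{A graph $G=(V,E)$ on $n$ vertices and a positive integer $k$.}{Does $G$ have a total dominating set with at most $k$ vertices?}

We assume $2\le k\le n$, since the other instances are trivial. The next fact is standard.

\begin{proposition}\label{prop:tds}
\textsc{Total Dominating Set} is \textsc{NP}-hard, is \textsc{W[2]}-hard with parameter $k$, and under ETH has no $f(k)n^{o(k)}$-time algorithm.
\end{proposition}

\begin{proof}
All three statements hold for \textsc{Dominating Set}; see~\cite{GJ} and~\cite[Chapters 13 and 14]{CFK}. Given an instance $(H,\ell)$ of that problem, take two copies of $V(H)$, and join $u$ in the first to $v$ in the second when $d_H(u,v)\le1$. The total dominating sets of this graph are exactly the sets whose part in each copy dominates $H$. Put $k=2\ell$.
\end{proof}

\section{Complexity of the \textsc{Multipacking} problem}\label{sec:main}

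\begin{proof}[Proof of Theorem~\ref{thm:main}]
A proposed multipacking can be checked by breadth-first search from every vertex, so the problem is in \textsc{NP}.

Let $(G,k)$ be an instance of \textsc{Total Dominating Set}. Form $G'$ from $G^c$ by attaching a path of length $k-2$ at every vertex $v$ (Fig.~\ref{fig:red}). Call the vertex set of this path the \emph{block} $B_v$. Its ends are $c_v=v$ and the \emph{tip} $t_v$. For $u\ne v$ and $x\in B_v$, any path from $x$ to $t_u$ passes through $v$ and $u$, so in $G'$ we have
\[
d(x,t_u)\ \ge\ d(v,u)+k-2 .
\]
Here $d(v,u)=1$ if $uv\notin E$, and $d(v,u)\ge2$ if $uv\in E$. Also, $B_u$ lies within distance $k-2$ of $u$. Hence:
\begin{enumerate}[label=(D\arabic*),leftmargin=4em,itemsep=0pt]
\item a ball of radius at most $k-2$ contains at most one tip;
\item if $uv\in E$, then $t_u\notin N_{k-1}[x]$ for every $x\in B_v$;
\item if $uv\notin E$, then $B_u\subseteq N_{k-1}[c_v]$.
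\end{enumerate}

\noindent\textbf{Claim 1.1.} $G$ has a total dominating set of size at most $k$ if and only if $G'$ has a multipacking of size at least $k$.

\medskip
Supersets of total dominating sets are total dominating, and subsets of multipackings are multipackings. So we may take both sizes to be exactly $k$.

\textsf{(If part)} Let $M$ be a multipacking of size $k$, and let $D=\{u: B_u\cap M\neq\emptyset\}$, so $|D|\le k$. For each $v\in V$, some vertex of $M$ lies outside $N_{k-1}[c_v]$. By (D3), it lies in the block of a $G$-neighbor of $v$. Thus $D$ is total dominating.

\textsf{(Only-if part)} Let $D$ be a total dominating set of size $k$, and let $M=\{t_u:u\in D\}$. Any vertex $x$ lies in some block $B_v$, and $v$ has a $G$-neighbor in $D$. So (D2) gives $|N_{k-1}[x]\cap M|\le k-1$. Smaller balls contain at most one vertex of $M$ by (D1), and larger balls have radius at least $|M|$. Thus $M$ is a multipacking.\hfill$\triangleleft$

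\medskip
The graph $G'$ has $n(k-1)\le n^2$ vertices and is built in polynomial time. The parameter is unchanged, so the theorem follows from Proposition~\ref{prop:tds}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vtx/.style={circle,draw,fill=white,inner sep=2pt}]
\foreach \i in {1,...,5}{
  \node[vtx,label=below left:{$v_{\i}$}] (a\i) at (1.6*\i,0) {};
  \node[vtx] (b\i) at (1.6*\i,-0.8) {};
  \node[vtx] (t\i) at (1.6*\i,-1.6) {};
  \draw (a\i)--(b\i)--(t\i);}
\foreach \i/\j in {1/3,1/4,1/5,2/4,2/5,3/5}{\draw (a\i) to[bend left=35] (a\j);}
\foreach \i in {1,2,4,5}{\node[vtx,fill=black] at (t\i) {};}
\end{tikzpicture}
\caption{The graph $G'$ when $G$ is the path $v_1v_2v_3v_4v_5$ and $k=4$. The black tips form the multipacking given by the total dominating set $\{v_1,v_2,v_4,v_5\}$.}
\label{fig:red}
\end{figure}

\section{Hardness results on some subclasses}\label{sec:classes}

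Call a graph a \emph{model} of $(G,k)$ if its vertex set is partitioned into blocks $B_v$ $(v\in V)$, with vertices $c_v,t_v\in B_v$, so that (D1)--(D3) hold. The proof of Claim~1.1 used nothing else about $G'$, so the claim holds for every model. It remains to find a model in each class.

First replace $G$ by four disjoint copies of itself and $k$ by $4k$. This does not change the answer. We may therefore assume:
\begin{equation}\tag{$*$}\label{eq:star}
4\mid k,\quad\text{and any two vertices have a common neighbor in }G^c .
\end{equation}

Let $\Gamma$ consist of a path $v^0v^1\cdots v^{k-1}$ for each $v\in V$, together with the edges $v^0u^1$ for all ordered pairs $(v,u)$ with $uv\notin E$. (For $u=v$ this edge is already on the path.) Let $\Gamma^+$ arise from $\Gamma$ by making $\{v^0:v\in V\}$ a clique. The graph $\Gamma^+$ is the first construction of~\cite{DIL,Isl}, applied to the open neighborhoods of $G$. The graph $\Gamma$ is their bipartite construction with its extra hub vertex removed.

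\begin{lemma}\label{lem:gamma}
Both $\Gamma$ and $\Gamma^+$ are models.
\end{lemma}

\begin{proof}
Take the paths as blocks, with $c_v=v^0$ and $t_v=v^{k-1}$. For $u\ne v$ and $x\in B_v$ we have $d(x,t_u)=d(x,u^1)+k-2\ge k-1$, which gives (D1). If $uv\in E$, then $u^1$ has no neighbor in $B_v$, so $d(x,u^1)\ge2$, which gives (D2). If $uv\notin E$, then $v^0$ is adjacent to $u^1$, and $B_u$ lies within distance $k-2$ of $u^1$. This gives (D3).
\end{proof}

\subsection{Chordal \texorpdfstring{$\cap$ $\frac12$}{and 1/2}-hyperbolic graphs}

\begin{lemma}\label{lem:chordal}
The model $\Gamma^+$ is chordal and $\frac12$-hyperbolic.
\end{lemma}

\begin{proof}
Let $C$ be the subgraph induced by the clique $\{v^0:v\in V\}$ and the independent set $\{v^1:v\in V\}$. It is a split graph, hence chordal. The graph $\Gamma^+$ arises from $C$ by repeatedly adding leaves, so it is chordal too.

If two of four given vertices coincide, the two largest sums are equal by the triangle inequality. If the four are distinct and one is a leaf, replacing the leaf by its neighbor lowers all three sums by $1$. So adding a leaf preserves $\frac12$-hyperbolicity, and it suffices to consider four distinct vertices of $C$. By~\eqref{eq:star}, $C$ has diameter at most $2$, so each sum is $2$, $3$ or $4$. The condition can then fail only if the sums are $4,2,2$. In that case the four vertices induce a $4$-cycle, which is impossible.
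\end{proof}

\subsection{Bipartite graphs}

\begin{lemma}\label{lem:bip}
The model $\Gamma$ is bipartite.
\end{lemma}

\begin{proof}
The superscripts at the two ends of any edge differ by $1$.
\end{proof}

\subsection{Claw-free graphs}

Line graphs are claw-free. The claw-free construction of~\cite{DIL,Isl} is in fact the line graph of their bipartite one, and we take the same step.

\begin{lemma}\label{lem:claw}
The line graph of $\Gamma$ is a model.
\end{lemma}

\begin{proof}
Let $B_v$ consist of the edges of the path of $v$ and all other edges at $v^0$. Put $c_v=v^0v^1$ and $t_v=v^{k-2}v^{k-1}$. In the line graph, the distance between distinct edges is one more than the distance in $\Gamma$ between their nearest ends. So if an edge $e$ has no end in $\{u^1,\dots,u^{k-1}\}$, then
\[
d(e,t_u)=d_\Gamma(e,u^1)+k-2\ge k-1,
\]
where $d_\Gamma(e,u^1)$ is measured from the nearer end of $e$. For each $e$, this applies to all but one $u$, which gives (D1).

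Let $uv\in E$ and $e\in B_v$. Each end of $e$ lies on the path of $v$ or is some $w^1$ with $w\ne u$. Hence $d_\Gamma(e,u^1)\ge2$, which gives (D2).

Let $uv\notin E$. Every edge in $B_u$ has an end among $u^0,\dots,u^{k-2}$. Since $k\ge4$, these vertices lie within distance $k-2$ of $v^0$ in $\Gamma$. This gives (D3).
\end{proof}

\subsection{Regular graphs}

As in~\cite{DIL,Isl}, we thicken each path into layers. We let the layer sizes compensate for the degree of the vertex, so $G$ need not be regular.

\begin{lemma}\label{lem:reg}
There is a $(2n+1)$-regular model with $O(n^3)$ vertices.
\end{lemma}

\begin{proof}
Start from $G^c$. Let $v$ have degree $a$ in $G^c$; by~\eqref{eq:star}, $1\le a<n$. Let $B_v$ consist of layers $L_0=\{v\},L_1,\dots,L_{k-2}$ whose sizes repeat the pattern
\[
1,\quad 2n+1-a,\quad 2n,\quad a
\]
with period four. Join consecutive layers completely. Then $v$ has degree $2n+1$. So does every vertex of $L_i$ for $0<i<k-2$, because $|L_{i-1}|+|L_{i+1}|=2n+1$. Since $4\mid k$, the last layer has $2n$ vertices, each of degree $2n+1-a$ so far. Name them $y_i,z_i$ $(i\in\mathbb Z_n)$ and add the edges $y_iz_{i+j}$ for $1\le j\le a$. After doing this for every $v$, the graph is regular.

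Put $c_v=v$ and choose $t_v\in L_{k-2}$. Only $v$ has neighbors outside $B_v$, and the vertices of $L_i$ are at distance exactly $i$ from $v$. So (D1)--(D3) follow exactly as in Section~\ref{sec:main}.
\end{proof}

\subsection{Convex intersection graphs}

We use the familiar representation of a split graph by polygons in a disc.

\begin{lemma}\label{lem:conv}
The model $\Gamma^+$ is a CONV graph.
\end{lemma}

\begin{proof}
Choose distinct points $p_u$ $(u\in V)$ on the unit circle. Represent $v^0$ by the convex hull of the origin and the points $p_u$ with $uv\notin E$. For $i\ge1$, represent $u^i$ by the segment from $i\,p_u$ to $(i+1)\,p_u$.

All the hulls contain the origin. Two segments meet exactly when they are consecutive on one ray. The segment of $u^i$ meets the closed unit disc only when $i=1$, and then only in $p_u$. This point belongs to the hull of $v^0$ exactly when $uv\notin E$. So the intersection graph is $\Gamma^+$.
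\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Lemmas~\ref{lem:gamma}--\ref{lem:conv} construct a model in each class in polynomial time. These models are connected, because $G^c$ is connected by~\eqref{eq:star}. The parameter has only been multiplied by four. Now apply Claim~1.1 and Proposition~\ref{prop:tds}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Properties (D1)--(D3) account for all the hardness results on \textsc{Multipacking} in~\cite{DIL} and in Chapter~2 of~\cite{Isl}. Our models are built on the complement of the input and have dense cores, so they do not answer the following questions, raised in~\cite{Isl}.
\begin{enumerate}[itemsep=0pt]
\item Is \textsc{Multipacking} \textsc{NP}-hard on planar graphs?
\item Is it fixed-parameter tractable with treewidth as the parameter?
\end{enumerate}

\end{document}
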